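\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title{On an elementary proof of existence and many-particle approximation
for the 1D Hughes model with linear costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andreianov, Rosini and Stivaletta proved that, for linear costs and arbitrary
bounded data, a many-particle scheme converges along a subsequence to an entropy
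solution of the one-dimensional Hughes model. We give a short, self-contained
proof of their theorem.

The proof rests on two computations with the particles. First, the discrete
density satisfies a one-sided entropy inequality with no remainder and no term on
the turning curve. Second, a particle that has kept its direction for a time
$\tau$ has forward acceleration at most $C/\tau$. The entropy condition, the exit
conditions, the traces and the time continuity all follow from these two facts.
No theorem on conservation laws is used. The argument also dispenses with one
assumption on the velocity and gives convergence uniformly in time.
\end{abstract}

\section{Introduction}

In the model of Hughes \cite{Hughes}, each pedestrian walks towards the exit that
is cheapest to reach, and the cost of a path grows with the density along it.

\subsection{Microscopic and macroscopic descriptions}

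In a corridor with two exits, a moving turning point divides the crowd into two
groups walking in opposite directions. The crowd can be described by a density,
which solves a conservation law with discontinuous flux. It can also be described
by finitely many particles, each adapting its speed to the distance from the one
ahead. In both descriptions pedestrians may reverse direction, and no global bound
on the variation of the density is known when they do. This is the main obstacle
in passing from the particles to the density.

\subsection{A state of the art}

Entropy solutions of the one-dimensional model were defined in \cite{EGR}. The
existence results of \cite{AGR,DFRR} concern data for which nobody crosses the
turning curve. This restriction was removed, for linear costs, by Andreianov,
Rosini and Stivaletta \cite{ARS}. Their proof compares the scheme, away from the
turning curve, with auxiliary follow-the-leader systems. It applies to these
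systems the compactness theorem of \cite{DFR}, and it controls the consistency
error with test functions flattened near the curve. Time continuity is taken from
\cite{CG}. The exits are treated with the trace theorems of \cite{Vasseur,Panov}
and with generalized characteristics.

Andreianov and Girard \cite{AG} found a shorter proof of existence, valid for more
general fluxes, by Schauder's theorem. It requires the well-posedness of the
conservation law with a prescribed turning curve, it also relies on
\cite{CG,Vasseur}, and it does not address the particle scheme. Storbugt
\cite{Storbugt} obtained existence by follow-the-leader approximation for much
more general costs, with a relaxed notion of solution. We refer to \cite{AFRS} for
a comparison of these works and for partial uniqueness results.

\subsection{The model}

Let $\CC:=(-1,1)$ be the corridor, $v$ the speed, $f(\rho):=\rho\,v(\rho)$ the
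flux, and
\[
c(\rho):=1+\alpha\rho,\qquad \alpha\geq0,
\]
the cost. The density $\rho$ and the turning curve $\xi$ solve
\begin{subequations}\label{e:model}
\begin{gather}
\rho_t+\bigl(\sign(x-\xi(t))\,f(\rho)\bigr)_x=0,\qquad
\rho(0,\cdot)=\bar\rho,\qquad \rho(t,\pm1)=0,\label{e:pde}\\
\int_{-1}^{\xi(t)}c(\rho(t,y))\dd y=\int_{\xi(t)}^{1}c(\rho(t,y))\dd y .
\label{e:cost}
\end{gather}
\end{subequations}
As in \cite{ARS}, we assume
\begin{gather}
\bar\rho\colon\CC\to[0,\rho_{\max}]\text{ is measurable},\qquad
L:=\|\bar\rho\|_{L^1}>0,\tag{I}\label{I}\\
\begin{gathered}
v\in C^2([0,\rho_{\max}])\text{ is strictly decreasing},\quad
v(0)=v_{\max},\quad v(\rho_{\max})=0,\\
f''=2v'+\rho v''<0\ \text{ on }[0,\rho_{\max}].
\end{gathered}\tag{V}\label{V}
\end{gather}
We extend $\bar\rho$ by zero to $\R$ and denote by $\rho_c$ the maximum point of
$f$. Since $(\rho^2v')'=\rho f''$ and $2v'(0)=f''(0)$, we have $v'<0$ on the
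closed interval $[0,\rho_{\max}]$. Hence
\begin{equation}\label{e:const}
\gamma:=\min|v'|>0,\qquad
\mu:=\frac{\min|f''|}{\rho_{\max}\,\|v'\|_\infty^2}>0 .
\end{equation}

\subsection{Summary of the results and outline of the paper}

We prove the main theorem of \cite{ARS} in full, including the well-posedness and
the convergence of the scheme. Beyond basic real analysis, we use only the
theorems of Cauchy--Lipschitz, Arzel\`a--Ascoli and Helly. Two lemmas do the work.

Lemma~\ref{l:entropy} is a discrete inequality for the entropies
$(\rho-\kappa)^+$. It has no remainder, so it can be tested across the turning
curve with any smooth non-negative function. Three choices of test function give
the entropy condition, the condition at the exits and the continuity at $t=0$.

Lemma~\ref{l:acc} bounds the acceleration of the particles from above. It applies
to the scheme itself, so no auxiliary system or covering argument is needed. It
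gives compactness at each fixed positive time, and the traces and the time
continuity come with it.

Several ideas are borrowed. The scheme, its comparison with the exact cost
balance, and the idea of using a regularizing effect away from the turning curve
are due to \cite{ARS}. The counting formula \eqref{e:count} appears in the
numerical section of that paper. The sign argument in Lemma~\ref{l:entropy} is the
one used in \cite{DFR,ARS}. Interpolating the particle velocities to get an exact
continuity equation is a device found in \cite{Orke}. Lemma~\ref{l:acc} is a
variant of the discrete Oleinik estimate of Di Francesco and Rosini \cite{DR}, see
also \cite{DFR,DS}. Those works bound the velocity gradient. We bound a time
derivative instead, in the tradition of \cite{BC}, and for this the strict
concavity in \eqref{V} is enough.

Section~\ref{s:main} states the theorem. Section~\ref{s:scheme} constructs the
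scheme and proves the two lemmas. Compactness is proved in Section~\ref{s:comp},
and consistency in Section~\ref{s:cons}.

\section{Main result}\label{s:main}

We use the notion of solution of \cite[Definition~1]{ARS}. The boundary condition
is understood in the sense of \cite{BLN}.

\begin{definition}[Entropy solution]\label{d:sol}
Let $\rho\in C^0([0,\infty);L^1(\CC))$ take values in $[0,\rho_{\max}]$, let
$\xi\in\Lip([0,\infty);\CC)$, and set $\sigma(t,x):=\sign(x-\xi(t))$. The pair
$(\rho,\xi)$ is an entropy solution of \eqref{e:model} if the following hold.
\begin{enumerate}
\item[(a)] $\rho(0,\cdot)=\bar\rho$, and \eqref{e:cost} holds for a.e.\ $t>0$.
\item[(b)] For all $\kappa\in[0,\rho_{\max}]$ and
$0\leq\varphi\in C_c^\infty((0,\infty)\times\CC)$,
\begin{multline}\label{e:kruzhkov}
\int_0^\infty\!\!\int\Bigl(|\rho-\kappa|\,\varphi_t
+\sigma\sign(\rho-\kappa)\bigl(f(\rho)-f(\kappa)\bigr)\varphi_x\Bigr)\dd x\dd t\\
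+2\int_0^\infty f(\kappa)\,\varphi(t,\xi(t))\dd t\geq0 .
\end{multline}
\item[(c)] The strong traces $\rho(t,\pm1^\mp)$, that is, the limits in
$L^1_{\rm loc}$ of $\rho(\cdot,x)$ as $x\to\pm1^\mp$, belong to $[0,\rho_c]$ for
a.e.\ $t>0$.
\end{enumerate}
\end{definition}

\begin{theorem}[Existence and many-particle approximation]\label{t:main}
Assume \eqref{I} and \eqref{V}, and let $\alpha\geq0$. The scheme of
Section~\ref{s:def} defines a global approximate solution $(\rho^n,\zeta^n)$ for
every $n\geq1$. Along a subsequence, for all $T>0$,
\[
\sup_{t\in[0,T]}\Bigl(\|\rho^n(t,\cdot)-\rho(t,\cdot)\|_{L^1(\R)}
+|\zeta^n(t)-\xi(t)|\Bigr)\longrightarrow0,
\]
where $(\rho,\xi)$, restricted to the corridor, is an entropy solution of
\eqref{e:model}.
\end{theorem}

This contains \cite[Theorem~3]{ARS}. There the densities converge in
$L^1((0,T)\times\CC)$, and it is assumed in addition that $v'+\rho v''\leq0$. That
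assumption excludes, for instance, $v(\rho)=(1-\rho)/(1+2\rho)$ on $[0,1]$, which
satisfies \eqref{V}. As in \cite{ARS}, uniqueness of the limit is not claimed.

\section{The many-particle Hughes dynamics}\label{s:scheme}

\subsection{Definition and well-posedness}\label{s:def}

We recall the scheme of \cite[Sections~5 and~6]{ARS}. Set $\ell:=L/n$ and
\[
\bar x_0:=\min\supp\bar\rho,\qquad
\bar x_i:=\min\Bigl\{x:\int_{\bar x_{i-1}}^x\bar\rho\dd y=\ell\Bigr\},
\quad 1\leq i\leq n .
\]
These points lie in $[-1,1]$, and their gaps are at least $\ell/\rho_{\max}$.
Given particles $x_0(t)<\dots<x_n(t)$, we call $[x_i,x_{i+1})$ the $i$-th cell and
set
\[
R_i:=\frac{\ell}{x_{i+1}-x_i}\quad(0\leq i\leq n-1),\qquad R_{-1}=R_n:=0,\qquad
\rho^n:=\sum_{i=0}^{n-1}R_i\,\one_{[x_i,x_{i+1})} .
\]
Let $p_-:=\min\{x_i:x_i>-1\}$ and $p_+:=\max\{x_i:x_i<1\}$, with
$\min\emptyset=\infty$ and $\max\emptyset=-\infty$. The discrete cost of the left
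exit minus that of the right exit is
\[
Z^n(t,x):=2x+\alpha\int_{\min\{x,p_-\}}^{x}\rho^n\dd y
-\alpha\int_x^{\max\{x,p_+\}}\rho^n\dd y .
\]
This is $Z_--Z_+$ in the notation of \cite{ARS}. It is continuous and strictly
increasing in $x$, and $\pm Z^n(t,\pm1)\geq2$. Its unique zero
$\zeta^n(t)\in\CC$ is the approximate turning point. Let $\sigma^n(t,x):=1$ for
$x\geq\zeta^n(t)$ and $\sigma^n(t,x):=-1$ otherwise. The direction of the $i$-th
particle is $\sigma_i(t):=\sigma^n(t,x_i(t))$, and the dynamics is
\begin{equation}\label{e:ftl}
\dot x_i=\begin{cases}
v(R_i)&\text{if }\sigma_i=1,\\
-v(R_{i-1})&\text{if }\sigma_i=-1,
\end{cases}
\qquad x_i(0)=\bar x_i,\qquad 0\leq i\leq n .
\end{equation}
In a solution, the $x_i$ are continuous with gaps at least $\ell/\rho_{\max}$, and
the $\sigma_i$ are right-continuous step functions. At their jumps, $\dot x_i$
denotes the right derivative.

\begin{lemma}\label{l:wp}
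System \eqref{e:ftl} has a unique global solution.
\end{lemma}

\begin{proof}
We use the stop-and-restart procedure of \cite{ARS}. Start at a time $s$ from gaps
at least $\ell/\rho_{\max}$. Freeze the directions at their values $\sigma_i(s)$,
extend $v$ by zero beyond $\rho_{\max}$, and solve the resulting locally Lipschitz
system. Since $\sigma_i\leq\sigma_{i+1}$ and $v\geq0$, we have
$\dot x_{i+1}-\dot x_i\geq-v(R_i)$. The right-hand side vanishes when
$x_{i+1}-x_i\leq\ell/\rho_{\max}$. So the gaps stay at least $\ell/\rho_{\max}$
and, the speeds being bounded, the frozen solution is global.

Let $s'\in(s,\infty]$ be the first time at which a particle lying in $\CC$ at time
$s$ reaches $\pm1$. We claim that the frozen directions are the true ones on
$[s,s')$. Since $\zeta^n\in\CC$, particles outside $\CC$ are directed away from it
and remain so. For $x_i\in\CC$,
\begin{equation}\label{e:count}
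Z^n(t,x_i)=2x_i+\alpha\ell\,\bigl(\#\{j:-1<x_j<x_i\}-\#\{j:x_i<x_j<1\}\bigr),
\end{equation}
and the bracket is constant on $[s,s')$. Thus $Z^n(t,x_i(t))$ does not decrease if
it starts non-negative, and does not increase if it starts negative. This proves
the claim.

We restart at $s'$. Each particle exits at most once, so there are at most $n+1$
restarts. Uniqueness holds because any solution coincides with the frozen one on a
right neighbourhood of each time.
\end{proof}

In particular, $0\leq\rho^n\leq\rho_{\max}$, and $\rho^n(t,\cdot)$ vanishes for
$|x|>1+v_{\max}t$.

\subsection{An entropy inequality without remainder}

Define the discrete flux by $q^n:=0$ outside $[x_0,x_n)$ and
\[
q^n\bigl(t,(1-\theta)x_i+\theta x_{i+1}\bigr)
:=R_i\bigl((1-\theta)\dot x_i+\theta\dot x_{i+1}\bigr),\qquad 0\leq\theta<1 .
\]
Note that $|q^n|\leq v_{\max}\rho^n$.

\begin{lemma}\label{l:entropy}
For all $T>0$, $\kappa\in[0,\rho_{\max}]$ and
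$0\leq\varphi\in C^1([0,T]\times\R)$,
\begin{equation}\label{e:disc}
\Bigl[\int_\R(\rho^n-\kappa)^+\varphi\dd x\Bigr]_{t=0}^{t=T}
\leq\int_0^T\!\!\int_\R\Bigl((\rho^n-\kappa)^+\varphi_t
+\one_{\{\rho^n>\kappa\}}\bigl(q^n-\sigma^nf(\kappa)\bigr)\varphi_x\Bigr)\dd x\dd t,
\end{equation}
with equality if $\kappa=0$.
\end{lemma}

\begin{proof}
Write $\varphi_j:=\varphi(t,x_j(t))$, and let $\int_i$ denote integration over the
$i$-th cell. Differentiating
$\int_iR_i\varphi\dd x=\ell\int_0^1\varphi(t,(1-\theta)x_i+\theta x_{i+1})\dd\theta$
in time, and computing the other two expressions directly, we find
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_iR_i\varphi\dd x
&=\int_i(R_i\varphi_t+q^n\varphi_x)\dd x,\\
\frac{\mathrm d}{\mathrm dt}\int_i\varphi\dd x
&=\int_i\varphi_t\dd x+\dot x_{i+1}\varphi_{i+1}-\dot x_i\varphi_i,\\
\int_i\sigma^n\varphi_x\dd x
&=\sigma_{i+1}\varphi_{i+1}-\sigma_i\varphi_i
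-(\sigma_{i+1}-\sigma_i)\,\varphi(t,\zeta^n)
\leq\sigma_{i+1}\varphi_{i+1}-\sigma_i\varphi_i .
\end{align*}
With $B_j:=\kappa\,(\sigma_jv(\kappa)-\dot x_j)\,\varphi_j$, these combine to give
\[
\frac{\mathrm d}{\mathrm dt}\int_i(R_i-\kappa)\varphi\dd x
\leq\int_i\Bigl((R_i-\kappa)\varphi_t
+\bigl(q^n-\sigma^nf(\kappa)\bigr)\varphi_x\Bigr)\dd x+B_{i+1}-B_i .
\]
Multiply by $\chi_i:=\one_{\{R_i>\kappa\}}$ and sum over $0\leq i\leq n-1$. The
Lipschitz function $(R_i-\kappa)^+$ has derivative $\chi_i\dot R_i$ a.e., so the
left-hand side becomes the derivative of $\int(\rho^n-\kappa)^+\varphi\dd x$.
Since $\chi_{-1}=\chi_n=0$, the terms $B_j$ add up to
\[
\sum_{j=0}^n(\chi_{j-1}-\chi_j)B_j .
\]
Each summand is non-positive, because $v$ is decreasing. Indeed, if $\sigma_j=1$,
then $B_j=\kappa(v(\kappa)-v(R_j))\varphi_j$ is non-negative when $\chi_j=1$ and
non-positive when $\chi_j=0$. If $\sigma_j=-1$, then
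$B_j=\kappa(v(R_{j-1})-v(\kappa))\varphi_j$ is non-positive when $\chi_{j-1}=1$
and non-negative when $\chi_{j-1}=0$. Integration in time gives \eqref{e:disc}.
All the discarded terms vanish for $\kappa=0$.
\end{proof}

Take $\varphi\equiv1$ in \eqref{e:disc} and integrate in $\kappa$. Since
$\rho^n(0,\cdot)$ consists of cell averages of $\bar\rho$, Jensen's inequality
then yields
\begin{equation}\label{e:L2}
\|\rho^n(t,\cdot)\|_{L^2}\leq\|\rho^n(0,\cdot)\|_{L^2}\leq\|\bar\rho\|_{L^2},
\qquad t\geq0 .
\end{equation}

\subsection{An upper bound on the accelerations}

\begin{lemma}\label{l:acc}
Let $0<\tau\leq t$ and $K:=6L/(\mu\gamma^2)$. If $\sigma_j=1$ on $[t-\tau,t]$,
then at time $t$
\[
\sum_{i=j}^{n-1}\bigl|R_{i+1}^3-R_i^3\bigr|\leq\frac K\tau .
\]
If $\sigma_j=-1$ on $[t-\tau,t]$, the same bound holds for
$\sum_{i=0}^{j-1}|R_{i}^3-R_{i-1}^3|$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $\sigma_j=1$. The particles are ordered, so on
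$[t-\tau,t]$ we have $\dot x_i=v(R_i)$ for all $i\geq j$, whatever the other
particles do. Let $a_i:=\ddot x_i$ and $b(\rho):=-\rho^2v'(\rho)$. Then $a_n=0$
and, for $j\leq i<n$,
\[
a_i=v'(R_i)\,\dot R_i=\frac{b(R_i)}{\ell}\,(\dot x_{i+1}-\dot x_i).
\]
Differentiate once more and use $b'=-\rho f''$, $\dot R_i=a_i/v'(R_i)$ and
\eqref{e:const}:
\[
\dot a_i=\frac{f''(R_i)}{R_i\,v'(R_i)^2}\,a_i^2+\frac{b(R_i)}{\ell}(a_{i+1}-a_i)
\leq-\mu a_i^2+\frac{b(R_i)}{\ell}(a_{i+1}-a_i).
\]
The function $h(s):=1/(\mu(s-t+\tau))$ solves $\dot h=-\mu h^2$ and tends to
$+\infty$ as $s\downarrow t-\tau$. We show by downward induction on $i$ that
$a_i\leq h$ on $(t-\tau,t]$. This is clear for $i=n$. If $a_{i+1}\leq h$, then
$\dot a_i\leq-\mu a_i^2<\dot h$ wherever $a_i>h$. As $a_i<h$ near $t-\tau$, it
follows that $a_i\leq h$ throughout.

At time $t$, whenever $R_i>R_{i+1}$, we deduce
\[
\frac{\gamma^2}{3}\bigl(R_i^3-R_{i+1}^3\bigr)
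\leq\gamma^2R_i^2(R_i-R_{i+1})
\leq b(R_i)\bigl(v(R_{i+1})-v(R_i)\bigr)=\ell a_i\leq\frac{\ell}{\mu\tau}.
\]
Hence the downward jumps of the sequence $R_j^3,\dots,R_n^3$ add up to at most
$3L/(\mu\gamma^2\tau)$. The sequence is non-negative and ends at $0$, so its
upward jumps add up to no more than its downward jumps.
\end{proof}

\section{Compactness of the approximate solutions}\label{s:comp}

\subsection{Compactness for the turning curve}

Let $M^n(t,x):=\int_{-\infty}^x\rho^n(t,y)\dd y$, so that
$0\leq M^n_x\leq\rho_{\max}$. The function $M^n$ is constant along the curves
$(1-\theta)x_i+\theta x_{i+1}$, $x_0-r$ and $x_n+r$, where $0\leq\theta\leq1$ and
$r\geq0$. These curves fill the half-plane and have speed at most $v_{\max}$.
Therefore $M^n$ is Lipschitz in $t$ with constant $\rho_{\max}v_{\max}$. By the
Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on
$[0,\infty)\times\R$ to a function $M$ with the same Lipschitz bounds. We fix this
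subsequence from now on.

Define $\rho(t,\cdot):=M_x(t,\cdot)$, with values in $[0,\rho_{\max}]$. To have a
Borel representative, we take $\rho(t,x)$ to be the upper limit of
$k\,(M(t,x+1/k)-M(t,x))$ as $k\to\infty$. By the uniform bounds on $\rho^n$ and on
its support,
\begin{equation}\label{e:weak}
t_n\to t\quad\Longrightarrow\quad
\rho^n(t_n,\cdot)\rightharpoonup\rho(t,\cdot)\ \text{ weakly in }L^2(\R).
\end{equation}
The non-decreasing functions $M^n(0,x)$ and $\int_{-\infty}^x\bar\rho\dd y$ both
equal $i\ell$ at $\bar x_i$, so they differ by at most $\ell$. Hence
$\rho(0,\cdot)=\bar\rho$.

\begin{proposition}\label{p:xi}
Relation \eqref{e:cost} defines, for every $t\geq0$, a unique $\xi(t)\in\CC$. The
curve $\xi$ is Lipschitz, and $\zeta^n\to\xi$ locally uniformly on $[0,\infty)$.
\end{proposition}

\begin{proof}
For $x\in[-1,1]$ set
\[
G(t,x):=\int_{-1}^xc(\rho)\dd y-\int_x^1c(\rho)\dd y
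=2x+\alpha\bigl(2M(t,x)-M(t,-1)-M(t,1)\bigr).
\]
Then $G_x\geq2$, $\pm G(t,\pm1)\geq2$ and $|G_t|\leq4\alpha\rho_{\max}v_{\max}$.
So $G(t,\cdot)$ has a unique zero $\xi(t)\in\CC$, which is Lipschitz in $t$.
Define $G^n$ in the same way from $\rho^n$. We have
\[
G^n-Z^n=\alpha\int_{-1}^{\min\{x,p_-\}}\rho^n\dd y
-\alpha\int_{\max\{x,p_+\}}^{1}\rho^n\dd y .
\]
Neither interval of integration has a particle in its interior, so both integrals
lie in $[0,\ell]$. Since $Z^n(t,\zeta^n(t))=0$, we obtain
\[
2\,|\zeta^n(t)-\xi(t)|\leq|G(t,\zeta^n(t))|
\leq\alpha\ell+\max_{|x|\leq1}|G(t,x)-G^n(t,x)| ,
\]
which tends to zero locally uniformly in $t$.
\end{proof}

\subsection{Compactness for the density and the flux}

\begin{proposition}\label{p:strong}
The following hold.
\begin{enumerate}
\item[\rm(i)] $\rho\in C^0([0,\infty);L^1(\R))$, and
$\rho^n(t,\cdot)\to\rho(t,\cdot)$ in $L^1(\R)$ locally uniformly in $t\geq0$.
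\item[\rm(ii)] For every $t>0$, the function $\rho(t,\cdot)^3$ has bounded
variation outside each neighbourhood of $\xi(t)$.
\item[\rm(iii)] $q^n-\sigma^nf(\rho^n)\to0$ in $L^1((0,T)\times\R)$ for all $T>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step I.} Let $t_n\to t>0$, $\delta>0$ and
$J:=(\xi(t)-\delta,\xi(t)+\delta)$. Choose $\tau\in(0,t)$ with
$(v_{\max}+\Lip(\xi))\,\tau<\delta$. By Proposition~\ref{p:xi}, for large $n$, a
particle lying outside $J$ at time $t_n$ stays on one side of $\zeta^n$ during
$[t_n-\tau,t_n]$, namely the side on which it lies with respect to $J$. Apply
Lemma~\ref{l:acc} to the innermost such particle on each side, if there is one.
The variation of $\rho^n(t_n,\cdot)^3$ on each component of $\R\setminus J$ is
then at most $K/\tau+\rho_{\max}^3$.

By Helly's theorem and a diagonal argument with $\delta\to0$, every subsequence of
$\rho^n(t_n,\cdot)$ has a further subsequence converging pointwise on
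$\R\setminus\{\xi(t)\}$, hence in $L^1(\R)$. By \eqref{e:weak}, the limit is
$\rho(t,\cdot)$ a.e. This proves (ii) and, for $t>0$,
\begin{equation}\label{e:strong}
t_n\to t\quad\Longrightarrow\quad
\rho^n(t_n,\cdot)\to\rho(t,\cdot)\ \text{ in }L^1(\R).
\end{equation}

\textbf{Step II.} For $t=0$, \eqref{e:weak} and \eqref{e:L2} give strong
convergence in $L^2(\R)$. The supports are bounded, so \eqref{e:strong} holds in
this case too. Now let $s_k\to t\geq0$, and choose $n_1<n_2<\dots$ with
$\|\rho^{n_k}(s_k,\cdot)-\rho(s_k,\cdot)\|_{L^1}\leq1/k$. By \eqref{e:strong},
$\rho(s_k,\cdot)\to\rho(t,\cdot)$, so $\rho$ is continuous in time. Continuity and
\eqref{e:strong} imply uniform convergence on compact time intervals, which proves
(i).

\textbf{Step III.} Fix $t>0$ and use Step~I with $t_n=t$. On a cell to the right
of $J$ we have $\sigma^n=1$ and $|q^n-f(\rho^n)|\leq R_i|v(R_{i+1})-v(R_i)|$. The
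integral of this error over the cell is at most
\[
\ell\,\|v'\|_\infty|R_{i+1}-R_i|
\leq\ell\,\|v'\|_\infty|R_{i+1}^3-R_i^3|^{1/3}.
\]
By H\"older's inequality and Lemma~\ref{l:acc}, the sum over these cells is at
most $\|v'\|_\infty\,\ell\,n^{2/3}(K/\tau)^{1/3}$, which tends to zero. The cells
to the left of $J$ are treated in the same way. The cells meeting $J$ carry a mass
of at most $2\delta\rho_{\max}+2\ell$, and everywhere
$|q^n-\sigma^nf(\rho^n)|\leq2v_{\max}\rho^n$. Thus
\[
\limsup_{n\to\infty}\int_\R|q^n-\sigma^nf(\rho^n)|(t,x)\dd x
\leq4\delta\rho_{\max}v_{\max}
\]
for every $\delta>0$. The integral is bounded by $2v_{\max}L$, so (iii) follows by
dominated convergence in $t$.
\end{proof}

\section{Consistency of the approximation (proof of Theorem~\ref{t:main})}
\label{s:cons}

Lemma~\ref{l:wp} and Section~\ref{s:comp} give the approximate solutions, their
convergence, the regularity of $(\rho,\xi)$ and condition (a) of
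Definition~\ref{d:sol}. It remains to check (b) and (c).

The function $F_\kappa(r):=\one_{\{r>\kappa\}}(f(r)-f(\kappa))$ is Lipschitz, and
the flux in \eqref{e:disc} equals
\[
\sigma^nF_\kappa(\rho^n)+\one_{\{\rho^n>\kappa\}}\bigl(q^n-\sigma^nf(\rho^n)\bigr).
\]
By Propositions~\ref{p:xi} and~\ref{p:strong}, it converges to
$\sigma F_\kappa(\rho)$ in $L^1((0,T)\times\R)$. Hence, for
$0\leq\varphi\in C^1([0,T]\times\R)$,
\begin{equation}\label{e:limit}
\Bigl[\int_\R(\rho-\kappa)^+\varphi\dd x\Bigr]_{t=0}^{t=T}
\leq\int_0^T\!\!\int_\R\bigl((\rho-\kappa)^+\varphi_t
+\sigma F_\kappa(\rho)\,\varphi_x\bigr)\dd x\dd t,
\end{equation}
with equality for $\kappa=0$.

\subsection{The entropy condition}

Let $0\leq\varphi\in C_c^\infty((0,T)\times\R)$. Take twice \eqref{e:limit},
subtract the equality for $\kappa=0$, and add the identity
\[
0=\int_0^T\!\!\int_\R\bigl(\kappa\varphi_t+\sigma f(\kappa)\varphi_x\bigr)\dd x\dd t
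+2\int_0^Tf(\kappa)\,\varphi(t,\xi(t))\dd t .
\]
The result is \eqref{e:kruzhkov}, because
\[
2(\rho-\kappa)^+-\rho+\kappa=|\rho-\kappa|,\qquad
2F_\kappa(\rho)-f(\rho)+f(\kappa)=\sign(\rho-\kappa)\bigl(f(\rho)-f(\kappa)\bigr).
\]
This proves (b).

\subsection{The condition at the exits}

Since $\xi(t)\in\CC$, Proposition~\ref{p:strong}(ii) shows that the limits
$\rho(t,\pm1^\mp)$ exist for every $t>0$. By dominated convergence they are strong
traces. Fix $T>0$, and let $\varepsilon>0$ be so small that $|\xi|<1-\varepsilon$
on $[0,T]$. In \eqref{e:limit} take $\kappa=\rho_c$ and
\[
\varphi(x):=\min\bigl\{1,\ (|x|-1+\varepsilon)^+/\varepsilon\bigr\},
\]
which is admissible by mollification. We have $\sigma\varphi_x=1/\varepsilon$ for
$1-\varepsilon<|x|<1$, and $\varphi_x=0$ elsewhere. Moreover $F_{\rho_c}\leq0$,
since $f$ is maximal at $\rho_c$. As $\bar\rho$ vanishes outside $\CC$, we get
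\[
\frac1\varepsilon\int_0^T\!\!\int_{1-\varepsilon<|x|<1}|F_{\rho_c}(\rho)|\dd x\dd t
\leq\int_\R(\bar\rho-\rho_c)^+\varphi\dd x\leq2\varepsilon\rho_{\max}.
\]
Letting $\varepsilon\to0$ gives $F_{\rho_c}(\rho(t,\pm1^\mp))=0$ for a.e.\
$t\in(0,T)$. The function $F_{\rho_c}$ vanishes only on $[0,\rho_c]$, so (c)
holds. The proof of Theorem~\ref{t:main} is complete.\qed

\begin{remark}
The conditional result \cite[Theorem~2]{ARS} follows as well. If the variation of
$\rho^n(t,\cdot)$ is bounded uniformly in $n$ and $t\in[0,T]$, then by lower
semicontinuity $\rho(t,\cdot)$ satisfies the same bound.
\end{remark}

\end{document}
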